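# The minimum error of active qubit reset with finite feedback latency and inefficient readout

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how well a qubit can be reset at a fixed time by continuous measurement and feedback. The qubit has excitation rate $\Gamma_\uparrow$, the readout gathers information at rate $r$ with efficiency $\eta$, and the controller has latency $\lambda$. When the loop is fast compared with $T_1$, the minimum error with conditional $\pi$ pulses is $\Gamma_\uparrow[\lambda+(\ln(r/\Gamma_\uparrow)+1-\gamma_E)/r]$, where $\gamma_E$ is Euler's constant. Two feedback rounds with a one-variable filter reach this value. For $\eta\le1/2$, and dephasing no slower than excitation, arbitrary unitary feedback lowers it by at most $\Gamma_\uparrow/r$. Schemes that integrate equal, separated readout windows, including Bayesian adaptive thresholding, have an excess error that is unbounded in units of $\Gamma_\uparrow/r$. With parameters from the Presto platform, the model gives an error below 0.144% and a lower bound of 0.127% for all $\pi$-pulse protocols. All results are analytical.

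## I. Introduction

Every quantum algorithm starts by initializing its qubits. Waiting for relaxation is slow and leaves a thermal population, so superconducting processors often measure each qubit and flip it if it is excited [1,2]. A large register needs this to finish at a known time, which limits the usefulness of repeating until success [3].

Tholén *et al.* built such a loop into Presto, a controller based on a radio-frequency system on a chip [4]. With template matching and a latency of 184–254 ns, one round lowered the excited population from 5.8% to 0.7%. They concluded that, at fixed latency, further progress requires a longer $T_1$. Cao *et al.* recently added a Bayesian update of the threshold between rounds and observed saturation near 0.6% [3]. Neither work determines the smallest error that a given qubit and controller allow.

Optimal feedback is understood mainly under more ideal conditions. With perfect detection and no latency, rotating the qubit away from the measurement axis speeds up purification [5] and lowers the steady-state error [6]. Li *et al.* proved that such rotations do not improve the mean purity when $\eta\le1/2$, in the absence of decoherence and delay [7]. Jiang *et al.* found numerically that they do improve the *fidelity*, even at low efficiency, and described that problem as apparently intractable analytically [8]. Long-time purification rates are treated in Ref. [9].

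On the classical side, the optimal filter for a two-state signal is due to Wonham [10], and its leading error, of the form $\delta\ln(1/\delta)$, to Khasminskii and Zeitouni [11]. Related filters have been used to infer a qubit's initial state [12].

In this paper we bound the reset error of all unitary feedback protocols, with heating, relaxation, inefficiency and latency present together. To our knowledge this is the first such bound that is sharp. We give a protocol that attains its leading term, and also the constant term for $\pi$ pulses. We then prove that the schemes of Refs. [3,4] fall short of it. We report no experiments or simulations.

Section II describes the model and the protocol. Section III states the results and evaluates them for Presto. Appendixes A and B prove the lower bound, Appendix C analyzes the protocol, and Appendix D treats single-template schemes.

## II. Architecture

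### A. Qubit and readout

We use the standard model of dispersive readout with a fast resonator [7]. With $\sigma_z=|e\rangle\langle e|-|g\rangle\langle g|$, the conditional state $\rho$ and the record $Y$ obey

$$
\begin{aligned}
d\rho={}&\Big(\Gamma_\uparrow\mathcal D[\sigma_+]+\Gamma_\downarrow\mathcal D[\sigma_-]+\Big(\frac{\Gamma_\phi}{2}+\frac{r}{8\eta}\Big)\mathcal D[\sigma_z]\Big)\rho\,dt\\
&+\sqrt{r/8}\,\big(\sigma_z\rho+\rho\sigma_z-2\langle\sigma_z\rangle\rho\big)\,dB,\\
dY={}&\sqrt{r/2}\,\langle\sigma_z\rangle\,dt+dB .
\end{aligned}\tag{1}
$$

Here $\mathcal D$ is the Lindblad dissipator, $B$ is a Wiener process, and $\Gamma_\downarrow\ge\Gamma_\uparrow>0$. We write $1/T_1=\Gamma_\uparrow+\Gamma_\downarrow$ and $P_{\rm th}=\Gamma_\uparrow T_1$.

A window of length $W$ has overlap error $Q(\sqrt{rW/2})$, where $Q$ is the standard normal tail. This relation calibrates $r$. We also define

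$$
\delta=\Gamma_\uparrow/r,\qquad L=\ln(1/\delta),\qquad D=\lambda+L/r .
$$

### B. Feedback

A *protocol* may apply any Hamiltonian or instantaneous unitary to the qubit, and may set the readout rate to any $r_t\in[0,r]$. Its actions at time $t$ may depend on the record up to $t-\lambda$ and on private randomness. A *$\pi$-pulse protocol* applies no unitary other than $\sigma_x$.

The error $P$ is the probability that the qubit is not in $|g\rangle$ at a fixed time $T\ge\lambda$. The duration $T$ is otherwise arbitrary, and no run is discarded.

### C. Change-point round

A matched filter tests whether the qubit was excited *throughout* the window. Reset requires its state at the *end* of the window. We therefore test for an excitation at every possible time.

Record during $[0,W]$ and put

$$
Z_u=\sqrt{2r}\,(Y_W-Y_{W-u}).
$$

This is the log-likelihood ratio for a qubit that was excited during the last interval of length $u$, against one that stayed in $|g\rangle$. Let $p$ be an upper bound on the excited population at the start of the round. A $\pi$ pulse is applied at time $W+\lambda$ if

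$$
\Phi=p\,e^{Z_W}+\Gamma_\uparrow\int_0^W e^{Z_u}\,du>1 .\tag{2}
$$

This is Shiryaev's change-point statistic [13]. It needs one register, initialized to $p$ and updated as $\Phi\leftarrow(\Phi+\Gamma_\uparrow dt)\,e^{\sqrt{2r}\,dY}$.

### D. Template matching

Each $Z_u$ is the overlap of the record with a template that vanishes except during the last interval $u$. A version of the round with $K$ comparisons applies the pulse if

$$
Z_W>\ln(1/p)\quad\text{or}\quad Z_{jW/K}>L\ \text{ for some }1\le j<K .\tag{3}
$$

This is a discrete form of Page's test [14]. It uses only templates, thresholds and a logical OR. Presto provides 64 comparisons followed by a configurable Boolean operator [4].

## III. Performance

### A. Lower bound

Let $S$ be the squared length of the Bloch vector, and define

$$
k=\frac{1-2\eta}{1-\eta},\qquad x=\sqrt{1-k+kS},\qquad w(S)=\frac{1-S}{2(1+x)} .\tag{4}
$$

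At $\eta=0$, $w$ is the smaller eigenvalue of $\rho$. At $\eta=1/2$ it is $\det\rho$. Define a time $\tau_\eta$ by

$$
\Gamma_\uparrow\tau_\eta=\int_0^1 w(z^2)\,\nu(z)\,dz,\qquad
\nu(z)\propto\frac{e^{-4\delta/(1-z^2)}}{(1-z^2)^2},\tag{5}
$$

with $\nu$ normalized on $[0,1]$.

**Result 1.** *Let $\delta\le0.05$, and let the smaller eigenvalue of the initial state be at least $3\Gamma_\uparrow\tau_0$. If $\eta\le0.7$ and $\Gamma_\phi\ge\Gamma_\uparrow$, every protocol has*

$$
P\ge P_{\rm th}\big(1-e^{-\lambda/T_1}\big)+e^{-\lambda/T_1}\,\frac{\Gamma_\uparrow\tau_\eta}{1+\tau_\eta/T_1}.\tag{6}
$$

*For $\pi$-pulse protocols, Eq. (6) holds with $\tau_0$, for all $\eta$ and $\Gamma_\phi$. Moreover,*

$$
r\tau_\eta=L+1-\gamma_E-G(\eta)+O(\delta L^2),\qquad
G(\eta)=\frac{\eta}{1-2\eta}\ln\frac{1-\eta}{\eta}.\tag{7}
$$

The initial condition holds in thermal equilibrium whenever $T_1\ge3\tau_0$. The function $G$ increases from $G(0)=0$ through $G(1/2)=1$ to $G(0.7)\approx1.48$. It caps the advantage of all coherent strategies, including those of Ref. [8].

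For any $1/2\le\eta<1$, the bound also holds with $\tau_{1/2}$ and with $r$ replaced by $r/[4\eta(1-\eta)]$. The logarithm is therefore unavoidable at every efficiency below one. At $\eta=1$ and $\lambda=0$ it can be removed [6].

### B. Active qubit reset

**Result 2.** *If the excited population is at most $p$ before a round of duration $t_R=W+\lambda$, then afterwards it is at most*

$$
p'=\Gamma_\uparrow\lambda+\Psi+\beta(p)+\Gamma_\downarrow t_R\big(p+\tfrac12\Gamma_\uparrow t_R\big).\tag{8}
$$

*Here $\Psi=\delta(L+1-\gamma_E+\delta)$ for rule (2), and $\Psi=\delta(L+2)+\Gamma_\uparrow W/K$ for rule (3). With $\sigma=\sqrt{2rW}$,*

$$
\beta(p)=Q\Big(\frac\sigma2-\frac{\ln p}{\sigma}\Big)+p\,Q\Big(\frac\sigma2+\frac{\ln p}{\sigma}\Big)\le\sqrt p\,e^{-rW/4}.
$$

Take rule (2) with $W=8L/r$, so that $\beta\le\delta^2$, and suppose $D\ll T_1$. Starting from $p=P_{\rm th}$, the first round gives $p'=O(\Gamma_\uparrow D)$. In the second round, the last term of Eq. (8) is therefore $O(\Gamma_\uparrow D^2/T_1)$. Combining this with Result 1 gives the minimum over all $\pi$-pulse protocols:

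$$
\boxed{\,P_{\min}=\Gamma_\uparrow\Big[\lambda+\frac{\ln(r/\Gamma_\uparrow)+1-\gamma_E}{r}\Big]+O\Big(\frac{\Gamma_\uparrow D^2}{T_1}\Big)\,}\tag{9}
$$

Two rounds attain it. Under the conditions of Result 1, general unitary feedback can subtract at most $G(\eta)\,\Gamma_\uparrow/r$, up to the same remainder.

Relaxation during the dead time, the mechanism emphasized in Ref. [4], appears only in the remainder. The floor is set by the excitation rate, so it can be lowered by cooling the environment at fixed $T_1$. Inverting the last decision prepares $|e\rangle$ with the same error.

### C. Comparison with single-template schemes

A *single-template scheme* records in windows of a common length $W$, separated by gaps of at least $\lambda$. The last window ends at $T-\lambda$. The scheme keeps only the integral of each window, and applies $\pi$ pulses outside the windows according to any function of these integrals. In model (1), this class contains the repeated matched filter of Ref. [4] and the adaptive thresholding of Ref. [3].

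**Result 3.** *Start from thermal equilibrium, and let $\delta\to0$ with $r\lambda>0$ and $\Gamma_\downarrow/\Gamma_\uparrow$ fixed. There is a constant $c>0$ such that, for any $W$ and any number of rounds, every single-template scheme has*

$$
P\ge\Gamma_\uparrow\Big[\lambda+\frac{L+c\sqrt L}{r}\Big].\tag{10}
$$

*If its last decision uses the midpoint threshold of Ref. [4], then $P\ge(2-o(1))P_{\min}$.*

Thus rule (2) asymptotically halves the error of the midpoint rule. Against the best adaptive threshold, it replaces a term of order $\sqrt L$ by the optimal constant. A factor of two for uniform windows also occurs in classical filtering without feedback [15].

### D. Evaluation for Presto

Qubit 2 of Ref. [4] has $T_1=T_2^{\rm echo}=34\ \mu$s and $P_{\rm th}=5.8\%$. These values give $\Gamma_\uparrow=1.71\times10^{-3}\ \mu{\rm s}^{-1}$ and $\Gamma_\phi>\Gamma_\uparrow$. Its overlap error of $9.7\times10^{-4}$ in $1\ \mu$s gives $r=19.2\ \mu{\rm s}^{-1}$, so $L=9.33$. We take $\lambda=250$ ns and $W=1\ \mu$s.

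**Table I.** Bounds on the error in model (1), from Eqs. (6), (8) and (B1).

| Protocol | One round | Two rounds | Three rounds |
|---|---|---|---|
| Rule (2) | ≤ 0.38% | ≤ 0.155% | ≤ 0.144% |
| Rule (3), $K=64$ | ≤ 0.40% | ≤ 0.173% | ≤ 0.161% |
| Any $\pi$-pulse protocol | ≥ 0.127% | ≥ 0.127% | ≥ 0.127% |
| Any protocol, $\eta\le1/2$ | ≥ 0.118% | ≥ 0.118% | ≥ 0.118% |

The last two rows hold for any duration. Three rounds of rule (2) are within 14% of every $\pi$-pulse protocol and within 23% of every unitary protocol.

For comparison, a first-order estimate for the repeated midpoint rule is $Q(\sqrt{rW/2})+\Gamma_\uparrow(\lambda+W/2)$. This is 0.22% at $W=1\ \mu$s and 0.17% at the best $W$. At these parameters the gain over a well-tuned single template is therefore modest.

Table I is not directly comparable with the measured 0.7%. The model omits the resonator response time, which is about 350 ns in that device. It also omits pulse errors, higher levels and readout-induced transitions.

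## IV. Conclusions

We found the minimum error of fixed-time reset with conditional $\pi$ pulses, including its constant term, and a two-round protocol that reaches it. Arbitrary unitary feedback changes only that constant for efficiencies up to 0.7. Single-template schemes cannot reach the minimum, whatever their thresholds.

The exact constant for general unitary feedback remains open within the interval of width $G(\eta)$, as does a sharp bound for a slow resonator. Engineered dissipation [16] and additional qubits lie outside the model. A natural experimental test is rule (3), which uses only operations that template-matching controllers already provide.

## Appendix A: Proof of the lower bound

Write $R=\sqrt S$, $\epsilon=(1-R)/2$, $z=\langle\sigma_z\rangle$, $\xi=S-z^2$ and $\Gamma=\Gamma_\downarrow-\Gamma_\uparrow$. Unitaries leave $S$ unchanged, and Itô's formula gives

$$
\begin{aligned}
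dS={}&\frac{r_t}{2}\big[(1-S)^2+\xi(2-S-1/\eta)\big]dt+\sqrt{2r_t}\,z(1-S)\,dB\\
&+\big\{-4\Gamma_\uparrow S-2(\Gamma_\phi-\Gamma_\uparrow)\xi+\Gamma[1-S-(1+z)^2]\big\}dt .
\end{aligned}\tag{A1}
$$

Since $|z|\le R$ and $\Gamma_\phi\ge\Gamma_\uparrow$, the term in braces is at most $-4\Gamma_\uparrow S+4\Gamma R\epsilon$.

### 1. Dead time

Condition on the record up to $T-\lambda$ and on the private randomness. All remaining controls are then fixed. The averaged state obeys Eq. (1) without its noise term, so the readout only dephases it.

The bound on the braces gives $\dot\epsilon\ge\Gamma_\uparrow R-\Gamma\epsilon=\Gamma_\uparrow-\epsilon/T_1$ almost everywhere. The error is at least the final value of $\epsilon$, and hence

$$
P\ge P_{\rm th}(1-e^{-\lambda/T_1})+e^{-\lambda/T_1}\,\mathbb E\,\epsilon_{T-\lambda}.\tag{A2}
$$

From Eq. (4), $R\le x\le2$, so $\epsilon/3\le w\le\epsilon$. It remains to bound $\mathbb E\,w_t$ from below. For this we allow the controller to act without delay.

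### 2. Drift and diffusion

We have $dw/dS=-1/(4x)$ and $d^2w/dS^2=k/(8x^3)$. Using $1/\eta-2=k/(1-k)$, the first line of Eq. (A1) contributes to $w$ the drift

$$
\frac{r_t}{8x^3}\Big[-(1-k)(1-S)^2+\frac{\xi S}{1-k}\Big].\tag{A3}
$$

The choice of $k$ makes the term in $\xi$ nonnegative. Tilting the state therefore cannot lower the drift of $w$.

The second line of Eq. (A1) contributes at least $\Gamma_\uparrow S/x-\Gamma R\epsilon/x$. Here $R\epsilon/x\le w$, because $R\le x$.

For every control, the drift of $w$ is thus at least $\mu(w)-\Gamma w$, and half its variance rate is at most $A(w)$, where

$$
\mu=\frac{\Gamma_\uparrow S}{x}-\frac{r(1-k)(1-S)^2}{8x^3},\qquad
A=\frac{rS(1-S)^2}{16x^2}.\tag{A4}
$$

The operator $\mathcal L=\mu\,\partial_w+A\,\partial_w^2$ is the generator of $w(z^2)$ for the symmetric Wonham filter

$$
dz=-2\Gamma_\uparrow z\,dt+\sqrt{r/2}\,(1-z^2)\,dB .\tag{A5}
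$$

Solving its stationary Fokker–Planck equation shows that $|z|$ has the invariant density $\nu$ of Eq. (5).

### 3. Concavity

Let $U(w,s)$ be the mean of $w$ after time $s$ under Eq. (A5), started from the value $w$. We show that $U$ is nondecreasing and concave in $w$. Using such a property to compare diffusions follows Hajek [17].

The coefficients of Eq. (A5) are smooth, so $U$ is smooth in the starting point $z\in[-1,1]$ and in $s$. It is even in $z$, and a smooth even function is a smooth function of $z^2$ [18]. Hence $U$ is smooth on the closed range $[0,w_{\max}]$ of $w$ and satisfies $\partial_sU=\mathcal LU$.

Primes now denote $\partial_w$. Since $x=1-2kw$,

$$
\mu''=-\frac{2(1-k)}{x^5}\big[r(3-x^2)+4k\Gamma_\uparrow x^2\big]\le0 .
$$

For $k\ge0$ the inequality follows from $x\le1$. For $-4/3\le k<0$ it follows from $x^2\le7/3$ and $\delta\le0.05$.

The functions $V_1=U'$ and $V_2=U''$ start from 1 and 0, respectively, and obey

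$$
\begin{aligned}
\partial_sV_1&=AV_1''+(\mu+A')V_1'+\mu'V_1,\\
\partial_sV_2&=AV_2''+(\mu+2A')V_2'+(2\mu'+A'')V_2+\mu''V_1 .
\end{aligned}
$$

At $w=0$ we have $A=A'=0$ and $\mu=\Gamma_\uparrow>0$. At $w_{\max}$ we have $A=0$, $A'<0$ and $\mu<0$. The first-order coefficients point inward at both ends, so the maximum principle applies without boundary data.

Explicitly, for large $C$, the first equation forbids a negative minimum of $e^{-Cs}V_1$. The second, whose source $\mu''V_1$ is then nonpositive, forbids a positive maximum of $e^{-Cs}V_2$. Thus $U'\ge0$ and $U''\le0$.

### 4. Comparison

Put $u(s)=U(0,s)$ and

$$
\mathcal U(w,s)=e^{-\Gamma s}U(w,s)+\int_0^s\Gamma e^{-\Gamma s'}u(s')\,ds' .
$$

Fix $t$. By the bounds in Sec. A2 and the signs of $U'$ and $U''$, the drift of $\mathcal U(w_{t-s},s)$ in forward time is, under any protocol, at least

$$
\Gamma e^{-\Gamma s}\big[U(w,s)-U(0,s)-wU'(w,s)\big].
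$$

This is nonnegative by concavity. Therefore $\mathbb E\,w_t\ge\mathcal U(w_0,t)$.

Let $m=\Gamma_\uparrow\tau_\eta$ be the stationary mean of $w$ under Eq. (A5). It is also the stationary mean of $U(\cdot,s)$. Concavity then gives

$$
m\le U(m,s)\le u(s)+m\,U'(0,s).
$$

At $w=0$ the backward equation reads $\dot u=\Gamma_\uparrow U'(0,s)$. So $\dot u\ge(m-u)/\tau_\eta$, and $u(s)\ge m(1-e^{-s/\tau_\eta})$.

The initial condition gives $w_0\ge\Gamma_\uparrow\tau_0\ge m$, and hence $U(w_0,t)\ge m$. Combining these bounds,

$$
\mathbb E\,w_t\ge m\Big[1-\int_0^t\Gamma e^{-(\Gamma+1/\tau_\eta)s}ds\Big]\ge\frac{m}{1+\Gamma\tau_\eta}.
$$

With Eq. (A2) and $\Gamma\le1/T_1$, this proves Eq. (6).

### 5. The other two cases

For $\pi$-pulse protocols we may dephase the initial state, since this changes neither the record nor $P$ and cannot lower $\epsilon$. Then $\xi=0$ at all times. The proof works for every $k\in(0,1)$, regardless of $\eta$ and $\Gamma_\phi$, and $k\to1$ gives $\tau_0$.

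For $1/2\le\eta<1$, take $k=0$ and $\theta=1/[4\eta(1-\eta)]\ge1$. The first bracket of Eq. (A1) is linear in $\xi\in[0,S]$, so it is at most

$$
\max\{(1-S)^2,\ 1-S/\eta\}\le\theta(1-S)^2 .
$$

The proof then applies with $r$ replaced by $\theta r$. ∎

## Appendix B: The stationary mean

Substitute $z=\tanh(\ell/2)$ and set $y=(1-z^2)/4=1/(2+2\cosh\ell)$. The measure $\nu$ becomes proportional to $(1+\cosh\ell)\,e^{-2\delta\cosh\ell}\,d\ell$.

With modified Bessel functions $K_n=K_n(2\delta)$, the normalization is

$$
\mathcal N=\int_0^1y^{-2}e^{-\delta/y}dz=4e^{-2\delta}(K_0+K_1)=\frac2\delta\,[1+O(\delta L)] .
$$

Averaging $y$ and $\epsilon=1/(1+e^\ell)$ gives

$$
\Gamma_\uparrow\tau_{1/2}=\frac{K_0}{2(K_0+K_1)},\qquad
\Gamma_\uparrow\tau_0=\frac12-\frac{e^{-2\delta}}{4\delta(K_0+K_1)} .\tag{B1}
$$

The first expression equals $\delta(L-\gamma_E)+O(\delta^2L^2)$.

For general $k$ we have $w=y+kw^2$ and $w=2y/(1+x)$. Since $\int_0^1(1-e^{-\delta/y})\,dz=O(\delta L)$, the mean of $kw^2$ is

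$$
\frac{4k}{\mathcal N}\int_0^1\frac{e^{-\delta/y}}{(1+x)^2}\,dz=\delta\int_0^1\frac{2k\,dz}{(1+x)^2}+O(\delta^2L).
$$

The last integrand has antiderivative

$$
\frac{2z}{1+x}-\frac{2(1-k)}{k}\ln\frac{x+z}{1+z}.
$$

The integral is therefore $1+\frac{1-k}{k}\ln(1-k)=1-G(\eta)$, which proves Eq. (7). ∎

## Appendix C: Error of one round

The record and the populations depend only on the diagonal of $\rho$, so we may treat the qubit as a classical jump process. Its excited population at time $t$ is at most $p+\Gamma_\uparrow t$.

Relaxation during the round thus has probability at most $\Gamma_\downarrow t_R(p+\Gamma_\uparrow t_R/2)$. Excitation during the dead time has probability at most $\Gamma_\uparrow\lambda$. We count both events as errors.

Three kinds of path remain:

- The qubit stays in $|g\rangle$, with probability at most 1.
- It stays in $|e\rangle$, with probability at most $p$.
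- It is excited a time $u$ before the window ends, with probability density at most $\Gamma_\uparrow$.

Relative to the first, the other two have likelihood ratios $e^{Z_W}$ and $e^{Z_u}$. Let $\mathbb E_g$ denote the mean for the first kind of path. Under it, $Z_u$ is a Brownian motion with drift $-r$ and variance rate $2r$.

**Rule (2).** Wrong decisions on these paths have probability at most

$$
\mathbb E_g\big[\mathbf 1_{\Phi>1}+\Phi\,\mathbf 1_{\Phi\le1}\big]
\le\mathbb E_g\min(1,pe^{Z_W})+\mathbb E_g\min\Big(1,\Gamma_\uparrow\!\int_0^\infty\! e^{Z_u}du\Big).
$$

The first term is the Gaussian integral $\beta(p)$. The inequality $\min(1,v)\le\sqrt v$ gives its stated bound.

Dufresne's identity [19] states that $\int_0^\infty e^{2(B_t-t)}dt$ has the law of $1/(2X)$, where $X$ is exponential with mean one. After rescaling time, the second term becomes

$$
\mathbb E\min(1,\delta/X)=1-e^{-\delta}+\delta\int_\delta^\infty\frac{e^{-v}}{v}dv\le\delta(L+1-\gamma_E+\delta).
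$$

**Rule (3).** False alarms of the first comparison, together with misses of an initially excited qubit, contribute at most $\beta(p)$. The other comparisons give a false alarm with probability at most $e^{-L}=\delta$, because $e^{Z_u}$ is a martingale of mean one.

For an excitation at lag $u$, use the largest $v=jW/K\le u$. It is missed with probability at most $Q((rv-L)/\sqrt{2rv})$, which decreases with $v$ and equals 1 at $v=0$. These misses contribute at most

$$
\Gamma_\uparrow\Big[\frac WK+\int_0^\infty Q\Big(\frac{rv-L}{\sqrt{2rv}}\Big)dv\Big]=\Gamma_\uparrow\Big[\frac WK+\frac{L+1}{r}\Big].
$$

The integral is the mean time that a Brownian motion with drift $r$ and variance rate $2r$ spends below $L$. Its occupation density at height $h$ is $\min(1,e^h)/r$. Adding the terms proves Result 2. ∎

## Appendix D: Single-template schemes

Let $\zeta_t$ be the qubit level plus the number of pulses so far, modulo 2. Pulses leave $\zeta$ unchanged, and it jumps at a rate between $\Gamma_\uparrow$ and $\Gamma_\downarrow$. The reset succeeds exactly when the final pulse parity equals $\zeta_T$. Up to a known sign, each window integral is Gaussian with variance $W$ and a mean fixed by the path of $\zeta$.

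Set $u_*=3L/r$. Condition on $\zeta$ up to time $T-\lambda-u_*$ and on the windows completed by then. The thermal state is stationary, so we may prepend idle time if necessary.

Whatever the data, the path with no further jump has weight at least $q=e^{-\Gamma_\downarrow(\lambda+u_*)}=1-O(\delta L)$. A single jump at a given time has weight density at least $q\Gamma_\uparrow$.

Consider a jump at time $T-\lambda-u$ that affects $n$ full windows and a length $v$ of one more. It shifts the data by $\sqrt{2I(u)}$ standard deviations, where $I(u)=r(nW+v^2/W)$. Let $\alpha$ be the probability of a wrong parity when $\zeta$ is constant. By the Neyman–Pearson lemma, the conditional error is at least

$$
q\Big[\alpha+\Gamma_\uparrow\lambda(1-\alpha)+\Gamma_\uparrow\int_0^{u_*}Q\big(\sqrt{2I(u)}-Q^{-1}(\alpha)\big)\,du\Big].\tag{D1}
$$

If $\alpha>3\delta L$, this already exceeds both claimed bounds. Otherwise $Q^{-1}(\alpha)\ge z_0=Q^{-1}(3\delta L)$, where $z_0^2/2=L-O(\ln L)$.

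Let $N$ be standard normal and put $J=(z_0+N)_+^2/2$. Write $J/(rW)=n+f$ with $n$ an integer and $0<f\le1$. Then $I(u)<J$ for all $u$ below

$$
u_J=J/r+n\lambda+W(\sqrt f-f).
$$

The integral in Eq. (D1) is therefore at least $\mathbb E\min(u_J,u_*)$.

The term $J/r$ alone contributes $[L-O(\ln L)]/r$. To bound the excess, restrict to $|N|\le1$. There $J=(1+o(1))L$, and $J$ has density of order $L^{-1/2}$ on an interval of length $2\sqrt L$. There are two cases.

- If $rW\le\sqrt L$, then $n\ge\sqrt L/2$, and the excess is at least $\lambda\sqrt L/2$.
- If $rW>\sqrt L$, at least a quarter of the interval lies at distance $\sqrt L/4$ or more from every multiple of $rW$. On that part, $\sqrt f-f\ge\frac14\min(f,1-f)$ gives an excess of at least $\sqrt L/(16r)$.

Both excesses are smaller than $u_*-J/r$ for large $L$, so the cutoff does not affect them. This proves Eq. (10).

With the midpoint threshold, paths that are constant from the start of the last window give $P\ge e^{-\Gamma_\downarrow(W+\lambda)}Q(\sqrt{rW/2})$. So either $P>3\delta L$ or $rW\ge(4-o(1))L$. In the latter case, with probability $1-o(1)$, we have $n=0$ and $u_J=\sqrt{WJ/r}\ge(2-o(1))L/r$. Equation (D1) then gives $P\ge(2-o(1))\delta L$. Since $P_{\min}\sim\delta L$, Result 3 follows. ∎
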